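\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\lres}{\lambda_{\rm res}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\begin{document}

\begin{center}
\textbf{\Large A sharp square-root law for the range of horizontal\\
scales in the hydrostatic primitive equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Gibbon and Holm estimated the range of horizontal scales in the hydrostatic primitive equations (HPE) by the fourth root of the mean dissipation. Here the range is defined through the derivatives of the solution to all orders, and the exponent is shown to be $1/2$. In units of the depth the range is $\Lambda=(Nu\,Ra+Re^{2}+|f|)^{1/2}$, where $f$ is the Coriolis parameter. For every length $\ell$, every three-dimensional solution is horizontally analytic, with radius proportional to $\ell$, outside a fraction $C\Lambda^{2}\ell^{2}$ of space-time. Steady convection rolls with wavenumber comparable to $\Lambda$ show that the exponent cannot be lowered.
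\end{abstract}

\noindent
Most large-scale models of the ocean and atmosphere integrate the hydrostatic primitive equations (HPE), so it matters how fine a horizontal grid these equations demand. Gibbon and Holm \cite{GH13} estimated this by analogy with Kolmogorov's theory. They defined a length $\lres$ from the mean enstrophy of the horizontal velocity, and bounded the range of scales by the fourth root of the mean dissipation, which is $(Nu\,Ra\,Re)^{1/4}$ in their variables. Their inequality controls first derivatives only, and it leaves two questions open: ``Below what horizontal length does a solution have no further structure?'' and ``Do any solutions reach that length?''

Both are answered here, the first outside a set whose size is controlled. Theorem \ref{thm1} bounds horizontal derivatives of every order in terms of a wavenumber that scales as the \emph{square root} of the dissipation. Theorem \ref{thm2} gives exact solutions that attain this wavenumber. The range of scales is therefore the square of the estimate in \cite{GH13}.

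Solutions of the HPE are globally regular \cite{CT07} and analytic \cite{GGHHK}, and they have a global attractor \cite{Ju07} and finitely many determining modes \cite{Ch14}. The bounds behind these results do not give a power law. Those in \cite{CT07} are iterated exponentials, and Kashiwabara's recent improvement for the isothermal problem \cite{Ka26} is exponential in the kinetic energy. For the Navier-Stokes equations, Vasseur \cite{Va10} showed how a local regularity criterion of Caffarelli-Kohn-Nirenberg type \cite{CKN} converts a bound on the dissipation into bounds on higher derivatives outside a small set. Yang \cite{Ya23} obtained in this way a pointwise length whose inverse lies in weak $L^{4}$, in agreement with Kolmogorov's exponent. We follow the same strategy. The HPE need a different criterion, because the vertical velocity and the pressure couple all depths and force one to work in long thin columns.

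Lengths are measured in units of the depth $H$, and times in units of $H^{2}/\nu$. Let $x\in\mathbb{R}^{2}$, let $\nabla$ and $\Delta$ act on $x$ only, and put $\nabla_{3}=(\nabla,\partial_{z})$. The horizontal velocity $v$, vertical velocity $w$, pressure $P$ and temperature $\Theta$ satisfy
\begin{gather}
\partial_{t}v+v\cdot\nabla v+wv_{z}+fv^{\perp}+\nabla P=\Delta v+v_{zz},\label{mom}\\
P_{z}=\sigma^{-1}Ra\,\Theta,\qquad \nabla\cdot v+w_{z}=0,\label{hyd}\\
\partial_{t}\Theta+v\cdot\nabla\Theta+w\Theta_{z}=\sigma^{-1}(\Delta\Theta+\Theta_{zz}).\label{temp}
\end{gather}
Here $\sigma$ is the Prandtl number, $Ra\geq1$ is the Rayleigh number and $f$ is a constant. All fields have horizontal period $\Gamma=L/H$, and $w=0$, $v_{z}=0$ at $z=0,1$, as in \cite{GH13}. That paper allows interior heating and leaves the thermal boundary conditions unspecified. We drive the flow by setting $\Theta=1$ at $z=0$ and $\Theta=0$ at $z=1$, so that $Nu$ and $Ra$ have their usual meanings. A \emph{solution} means a smooth solution for $t\geq0$ with zero mean velocity and $0\leq\Theta\leq1$. The evolution preserves both conditions.

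Let $\av{\,\cdot\,}$ be the upper limit, as $t_{1}\to\infty$, of the average over the period cell and over $0<t<t_{1}$. Define $Nu=1+\sigma\av{w\Theta}$ and $Re=\av{v\cdot v}^{1/2}$. Multiplying (\ref{mom}) by $v$ and (\ref{temp}) by $\Theta-1+z$ gives
\begin{equation}\label{bal}
\av{|\nabla_{3}v|^{2}}=\sigma^{-2}Ra\,(Nu-1),\qquad \av{|\nabla_{3}\Theta|^{2}}=Nu .
\end{equation}
The time derivatives drop out because $\Theta$ is bounded and, by Poincar\'e's inequality, so is the kinetic energy. In these units the result of \cite{GH13} reads
\begin{equation}\label{GH}
\lres^{-1}:=\av{|\mbox{curl}\,(v,0)|^{2}}^{1/4}\leq\left(\sigma^{-2}Ra\,(Nu-1)\right)^{1/4}.
\end{equation}
Their Nusselt number is the convective flux in advective units, so their product $Nu\,Ra\,Re$ corresponds to our $Ra\,(Nu-1)$.

Linear theory already suggests that (\ref{GH}) misses the smallest scales. Without rotation, the conductive state is neutrally stable to the horizontal wavenumber $k$ when $Ra=\pi^{2}(k^{2}+\pi^{2})^{2}/k^{2}$. The nonhydrostatic condition is $Ra=(k^{2}+\pi^{2})^{3}/k^{2}$. Hydrostatic balance thus moves the short-wave cut-off from $Ra^{1/4}$ to $Ra^{1/2}$. The inviscid hydrostatic equations also have short-wave shear instabilities \cite{Re09}.

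\section{\large An estimate for the analyticity length}

For a field $W$, let $|W|_{r}$ be its $L^{r}$ norm over $0<z<1$, and write $|W|=|W|_{2}$. These are functions of $(x,t)$. An overbar denotes the vertical mean, and $\nabla^{n}W$ is the full tensor of $n$th horizontal derivatives. Constants $c$ and $C$ are positive and depend only on $\sigma$. Put
\begin{equation}\label{Lam}
U=(v,\,Ra^{1/2}\Theta),\qquad \Lambda=\left(Nu\,Ra+Re^{2}+|f|\right)^{1/2}.
\end{equation}
With the unit-mass weight $\rho(x)=\pi^{-1}(1+|x|)^{-3}$, define the local mean at scale $\ell$ by
\[
\{h\}_{\ell}(x,t)=\int_{-1}^{0}\!\int_{\mathbb{R}^{2}}\rho(x')\,h(x+\ell x',\,t+\ell^{2}t')\,dx'dt',\qquad t\geq\ell^{2}.
\]
Given a constant $A$, call the fluid column at $(x,t)$ \emph{resolved at scale $\ell$} if
\begin{equation}\label{res}
|\nabla^{n+1}U|(x,t)\leq A^{n+1}\,n!\,\ell^{-n}\,\{|\nabla U|^{2}\}_{\ell}^{1/2}(x,t)\qquad\mbox{for all }n\geq0 .
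\end{equation}
These are the Cauchy estimates of a function analytic on a disc of radius proportional to $\ell$. Their amplitude is the local horizontal gradient itself, so a fine pattern cannot pass as resolved merely by being weak.

The main task is to prove the following \emph{local criterion}. There are constants $\eps\in(0,1)$ and $A$, depending only on $\sigma$, such that (\ref{res}) holds whenever
\begin{equation}\label{crit}
\ell^{2}\{\mathcal{D}\}_{\ell}(x,t)\leq\eps^{2},\qquad \mathcal{D}:=Ra+|f|+|U|^{2}+|\nabla_{3}U|^{2}.
\end{equation}
Steps 1--3 localize the order of estimates used in the global theory \cite{CT07,HK16}: energy, higher integrability, then vertical shear. Step 6 is a weighted induction in the manner of Morrey and Nirenberg \cite{MN57}.

\step{Rescaling.} Move the point to the origin. Divide $x$ by $\ell$ and $t$ by $\ell^{2}$, leave $z$ unchanged, and multiply $U$ by $\ell$ and $w,P$ by $\ell^{2}$. Write the new $U$ as $(v,\theta)$. Put $\mu=\ell^{2}\leq1$, $\nabla_{\mu}=(\nabla,\mu^{1/2}\partial_{z})$, $\Delta_{\mu}=\Delta+\mu\partial_{z}^{2}$ and $D=\mbox{diag}(1,1,\sigma^{-1})$.

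The mean $\bar v$ is divergence-free and has zero average, so $\bar v^{\perp}$ is a periodic gradient. Absorb it, and the vertical mean of $P$, into a pressure $p(x,t)$. Then
\begin{gather}
\partial_{t}U+v\cdot\nabla U+wU_{z}-D\Delta_{\mu}U=-(\nabla p+\LL U,\,0),\label{sys}\\
\LL U=\ell^{2}f\,(v-\bar v)^{\perp}+\sigma^{-1}\ell Ra^{1/2}\,\nabla\big(I-\bar I\,\big),\qquad I=\int_{0}^{z}\theta\,dz',\nonumber\\
-\Delta p=\partial_{i}\partial_{j}T_{ij},\qquad T=\overline{v\otimes v}.\nonumber
\end{gather}
By (\ref{crit}) both coefficients in $\LL$ are bounded by $C$, so $|\LL U|\leq C(|U|+|\nabla U|)$. Moreover $|\theta|_{\infty}\leq\eps$, and
\begin{equation}\label{hyp}
\int_{-1}^{0}\!\!\int\rho\,\big(|U|^{2}+|U_{z}|^{2}\big)\leq\eps^{2},\qquad
G^{2}:=\int_{-1}^{0}\!\!\int\rho\,|\nabla U|^{2}\leq\mu\eps^{2}.
\end{equation}
We must show that $|\nabla^{n+1}U|(0,0)\leq A^{n+1}n!\,G$, and may assume $G>0$. The vertical viscosity $\mu$ is now arbitrarily small. The factor $\mu$ in the bound for $G^{2}$ will compensate for this.

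Let $Q_{j}=\{|x|<2^{-j},\ -4^{-j}<t\leq0\}$. In Step $j$, the cut-off $0\leq\phi(x,t)\leq1$ is smooth, equals $1$ on $Q_{j}$, and vanishes near the side and the initial time of $Q_{j-1}$. A second cut-off $\chi(x)$ is supported in the disc of $Q_{j-1}$ and equals $1$ near the spatial support of $\phi$. The norms $\|W\|_{r}$ and $\|W\|_{r,s}$ are those of $|W|$ in $L^{r}$ and $L^{r}_{t}L^{s}_{x}$, over $Q_{j-1}$ unless stated otherwise. We shall use $|\nabla|W||\leq|\nabla W|$ and Ladyzhenskaya's inequality
\begin{equation}\label{Lad}
\|h\|_{4}^{2}\leq C\|h\|_{\infty,2}\|\nabla h\|_{2}
\end{equation}
for $h$ compactly supported in $x$.

The pressure is split into near and far parts. Let $\RR S=(-\Delta)^{-1}\partial_{i}\partial_{j}S_{ij}$ on $\mathbb{R}^{2}$. This operator is bounded on $L^{r}$ for $1<r<\infty$, and the kernel of $\nabla\RR$ decays like $|x|^{-3}$. The symbol of $\nabla\RR$ is continuous, so $\nabla p=\nabla\RR T$ holds mode by mode for the periodic tensor $T$. Hence, with $\partial$ either horizontal derivative,
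\begin{equation}\label{split}
p=\RR(\chi T)+q_{0},\qquad \partial p=\RR(\chi\,\partial T)+q_{1}.
\end{equation}
On the support of $\phi$ we have $|\nabla q_{0}|\leq C\int\rho|v|^{2}dx$ and $|\nabla q_{1}|\leq C\int\rho|v||\nabla v|\,dx$. On that set, therefore,
\begin{equation}\label{far}
\|\nabla q_{0}\|_{1,\infty}\leq C\eps^{2},\qquad \|\nabla q_{1}\|_{1,\infty}\leq C\eps G .
\end{equation}

\step{Step 1: the local energy.} Let $V(t)=(\int_{|x|<1}|v|_{4}^{4}\,dx)^{1/2}$. The three-dimensional Sobolev inequality and (\ref{hyp}) give $\int V\,dt\leq C\eps^{2}$. Multiply the velocity equation by $\phi^{2}v$, and integrate the near pressure by parts using $\nabla\cdot\bar v=0$. Since $|v|_{3}^{3}\leq|v||v|_{4}^{2}$ and $\|\RR(\chi T)\|_{L^{2}}\leq CV$,
\[
\frac{d}{dt}\int\phi^{2}|v|^{2}\leq C\int_{|x|<1}\big(|U|^{2}+|\nabla U|^{2}\big)+C\big(V+\sup|\nabla q_{0}|\big)\Big(\int\phi^{2}|v|^{2}\Big)^{1/2}.
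\]
Thus $\|\phi v\|_{\infty,2}\leq C\eps$. Apply (\ref{Lad}) to $\phi|v|$, and use $|v|_{\infty}^{2}\leq C|v|(|v|+|v_{z}|)$. This gives
\begin{equation}\label{s1}
\|v\|_{\infty,2}+\|v\|_{4}+\big\||v|_{\infty}\big\|_{8/3}\leq C\eps\qquad\mbox{on }Q_{1}.
\end{equation}

\step{Step 2: higher integrability.} Put $h=\phi^{2}|v|_{4}$ and $X=\|h\|_{\infty,4}+\|h\|_{8}$. Multiply the velocity equation by $\phi^{8}(v\cdot v)v$, noting that $v^{\perp}\cdot v=0$. The horizontal dissipation controls $\|\nabla(h^{2})\|_{2}^{2}$ up to a multiple of $\iint\phi^{6}|v|_{4}^{4}$. So (\ref{Lad}), applied to $h^{2}$, gives
\[
X^{4}\leq C\iint\Big(\phi^{6}|v|_{4}^{4}+\phi^{7}|v|_{\infty}|v|_{4}^{4}+\phi^{2}\big(|v|+|\nabla\theta|+|\nabla p|\big)h^{3}\Big).
\]
The first two integrands are at most $|v|_{\infty}^{2}h^{2}$ and $|v|_{\infty}^{3/2}h^{7/2}$. By (\ref{s1}) they contribute $C\eps^{2}X^{2}$ and $C\eps^{3/2}X^{7/2}$. The terms containing $|v|$, $|\nabla\theta|$ and $\nabla q_{0}$ contribute $C\eps X^{3}$.

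For the near pressure let $S=\nabla(\chi T)$, so that $|S|\leq C|v|(|v|+|\nabla v|)$, and write
\[
\phi^{2}\RR S=\RR(\phi^{2}S)+[\phi^{2},\RR]S .
\]
The first term is at most $C\eps X$ in $L^{8/5}$. The commutator has a kernel bounded by $C|x-x'|^{-1}$, so it maps $L^{1}$ to $L^{8/5}$ on the disc. Also $\|S\|_{2,1}\leq C\eps^{2}$ by (\ref{s1}). Pairing with $h^{3}\in L^{8/3}$, we reach
\[
X^{4}\leq C\big(\eps^{2}X^{2}+\eps X^{3}+\eps^{3/2}X^{7/2}+\eps X^{4}\big).
\]
Hence $X\leq C\eps$ for small $\eps$. Since $|v|_{\infty}^{3}\leq C|v|_{4}^{2}(|v|+|v_{z}|)$ and $|\theta|_{\infty}\leq\eps$, H\"older's inequality yields
\begin{equation}\label{s2}
\big\||U|_{\infty}\big\|_{4}\leq C\eps\qquad\mbox{on }Q_{2}.
\end{equation}

The remaining steps use one linear estimate inside $Q_{2}$. Suppose that
\[
\partial_{t}W+v\cdot\nabla W+wW_{z}-D\Delta_{\mu}W=F,\qquad W\cdot DW_{z}=0\ \mbox{ at }z=0,1,
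\]
and set $N_{s}(W)=\|\phi^{s}W\|_{\infty,2}+\|\phi^{s}\nabla_{\mu}W\|_{2}+\|\phi^{s}W\|_{4}$, with $\phi^{0}=1$. For integers $s\geq1$,
\begin{equation}\label{lin}
N_{s}(W)^{2}\leq Cs^{2}\|\phi^{s-1}W\|_{2}^{2}+C\sup_{t'}\Big|\int_{t<t'}\phi^{2s}F\cdot W\,dx\,dz\,dt\Big| .
\end{equation}
To see this, multiply by $\phi^{2s}W$. Each term with a derivative on $\phi$ is at most $Cs\|\phi^{s-1}W\|_{2}N_{s}(W)$, where (\ref{s2}) is used for the advective flux. Then apply (\ref{Lad}) to $\phi^{s}|W|$ and use Young's inequality.

\step{Step 3: the vertical shear.} Take $W=U_{z}$ and $s=1$, and write $N=N_{1}(W)$. The boundary condition holds because $v_{z}=0$ at $z=0,1$, while the temperature equation gives $\theta_{zz}=0$ there. Here
\[
F=-v_{z}\cdot\nabla U+(\nabla\cdot v)U_{z}-(\partial_{z}\LL U,\,0).
\]
After one horizontal integration by parts, the two quadratic terms contribute at most
\[
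C\iint|U|_{\infty}\,\phi|U_{z}|\,\big(\phi|\nabla U_{z}|+|U_{z}|\big)\leq C\eps N(N+\eps).
\]
The last term contributes $C\eps^{2}$, since $|\partial_{z}\LL U|\leq C(|v_{z}|+|\nabla\theta|)$. Thus $N\leq C\eps$. In the notation
\[
a_{i}=|\nabla^{i}U|+|\nabla^{i}U_{z}|,\qquad g_{i}=|\nabla^{i+1}U|,
\]
we have shown that
\begin{equation}\label{s3}
\|a_{0}\|_{4}+\|a_{1}\|_{2}\leq C\eps\qquad\mbox{on }Q_{3}.
\end{equation}

\step{Step 4: the horizontal gradient.} For $n\geq1$ the field $W=\nabla^{n}U$ satisfies the boundary condition required for (\ref{lin}), and
\begin{equation}\label{comm}
F=-\mathcal{C}_{n}-(\nabla\nabla^{n}p+\LL\nabla^{n}U,\,0),\qquad
|\mathcal{C}_{n}|\leq C\sum_{i+j=n}\binom{n}{i}a_{i}g_{j}.
\end{equation}
This follows from Leibniz's rule with $|\nabla^{i}v|_{\infty}\leq Ca_{i}$ and $|\nabla^{j}w|_{\infty}\leq Cg_{j}$.

Take $n=s=1$ and $N=N_{1}(\nabla U)$. By (\ref{s3}) the term $\mathcal{C}_{1}$ contributes at most
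\[
C\|a_{0}\|_{4}\|\phi g_{1}\|_{2}\|\phi g_{0}\|_{4}+C\|a_{1}\|_{2}\|\phi g_{0}\|_{4}^{2}\leq C\eps N^{2}.
\]
The term in $\LL$ contributes $CGN$. The near pressure, integrated by parts, contributes $C\|\nabla T\|_{4/3}N\leq C\eps GN$. The far pressure obeys the same bound by (\ref{far}). Hence $N\leq CG$, and
\begin{equation}\label{s4}
\|\nabla U\|_{\infty,2}+\|\nabla_{\mu}\nabla U\|_{2}+\|\nabla U\|_{4}\leq CG\qquad\mbox{on }Q_{4}.
\end{equation}

\step{Step 5: the pressure Hessian.} The two-dimensional embedding $H^{2}\subset L^{\infty}$ and (\ref{s4}) give $\|v\|_{2,\infty}\leq C\eps$ on $Q_{4}$. Therefore
\[
\|\nabla(\chi\nabla T)\|_{1,2}\leq C\|v\|_{2,\infty}\big(\|\nabla v\|_{2}+\|\nabla^{2}v\|_{2}\big)+C\|\nabla v\|_{4}^{2}\leq C\eps G .
\]
By (\ref{split}) and (\ref{far}), $\|\nabla^{2}p\|_{1,2}\leq C\eps G$ on $Q_{5}$.

\step{Step 6: derivatives of all orders.} For $0<\tau\leq1$ define
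\begin{align*}
E_{n}&=N_{n-1}(\nabla^{n}U), & \hat E_{n}&=\frac{\tau^{n-1}E_{n}}{(n-1)!}, & n&\geq1,\\
\Pi_{n}&=\|\phi^{n-2}\nabla^{n}p\|_{1,2}, & \hat\Pi_{n}&=\frac{\tau^{n-2}\Pi_{n}}{(n-2)!}, & n&\geq2 .
\end{align*}
Steps 4 and 5 give $E_{1}+\Pi_{2}\leq CG$. For $i\geq1$ the definitions give
\begin{equation}\label{basic}
\|\phi^{i-1}a_{i}\|_{2}\leq C\mu^{-1/2}E_{i},\qquad \|\phi^{i-1}g_{i}\|_{2}\leq E_{i},\qquad \|\phi^{i-1}g_{i-1}\|_{4}\leq E_{i}.
\end{equation}
We also need a bound that is uniform in $x$. About a point where $\phi>0$, take the disc $B$ of radius $\delta=c\tau\phi(x,t)/i$. For small $c$, the powers $\phi^{i\pm1}$ vary on $B$ by a factor bounded independently of $i$. Apply the Sobolev inequality $|W|(x)\leq C(\delta^{-1}\|W\|_{L^{2}(B)}+\delta\|\nabla^{2}W\|_{L^{2}(B)})$ to $\nabla^{i}U$ and $\nabla^{i}U_{z}$. With (\ref{basic}) this gives $\|\phi^{i}a_{i}\|_{2,\infty}\leq C\mu^{-1/2}(i\tau^{-1}E_{i}+\tau i^{-1}E_{i+2})$, and so
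\begin{equation}\label{sup}
\frac{\tau^{i}}{i!}\,\|\phi^{i}a_{i}\|_{2,\infty}\leq C\mu^{-1/2}\big(\hat E_{i}+\hat E_{i+2}\big),\qquad i\geq1 .
\end{equation}

Now use (\ref{lin}) with $W=\nabla^{n}U$, $s=n-1$ and $n\geq2$. The first term on its right is at most $Cn^{2}E_{n-1}^{2}$. The term in $\LL$ is at most $CE_{n-1}E_{n}$. The pressure term, integrated by parts, is at most $Cn\Pi_{n}E_{n}$. Each product in (\ref{comm}) is paired with $\phi^{n-1}\nabla^{n}U$, whose norms in $L^{4}$ and $L^{\infty}_{t}L^{2}_{x}$ are at most $E_{n}$. For $i+j=n$ there are three cases:
\begin{align*}
\|\phi^{n-1}a_{0}g_{n}\|_{4/3}&\leq C\eps E_{n}, && i=0,\\
\|\phi^{n-1}a_{i}g_{j}\|_{1,2}&\leq \|\phi^{i}a_{i}\|_{2,\infty}E_{j}, && 1\leq i<j,\\
\|\phi^{n-1}a_{i}g_{j}\|_{4/3}&\leq C\mu^{-1/2}E_{i}E_{j+1}, && i\geq j .
\end{align*}
We have $\binom{n}{i}/(n-1)!=n/(i!\,j!)$ and $n\leq2\max(i,j)$. Together with (\ref{sup}), these bounds give
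\begin{multline}\label{recE}
\hat E_{n}\leq C\tau\big(\hat E_{n-1}+\hat\Pi_{n}\big)+C\eps\hat E_{n}\\
+C\mu^{-1/2}\Big(\sum_{1\leq i<j}\big(\hat E_{i}+\hat E_{i+2}\big)\hat E_{j}+\sum_{i\geq j}\hat E_{i}\hat E_{j+1}\Big),
\end{multline}
where the sums run over $i+j=n$.

For the pressure, two integrations by parts show that
\[
\|\psi\nabla^{2}W\|_{L^{2}}\leq C\|\psi\Delta W\|_{L^{2}}+C\big\||\nabla\psi|\,\nabla W\big\|_{L^{2}}
\]
for compactly supported $\psi$. Take $\psi=\phi^{n-2}$ and $W=\nabla^{n-2}p$ with $n\geq3$, and expand $\nabla^{n}T$ by Leibniz's rule. Then
\[
\Pi_{n}\leq Cn\Pi_{n-1}+C\sum_{i+j=n,\ i\leq j}\binom{n}{i}\|\phi^{i}\nabla^{i}v\|_{2,\infty}E_{j-1}.
\]
In this sum $j\geq2$ and $n(n-1)\leq6j(j-1)$. Use Step 5 for $i=0$ and (\ref{sup}) for $i\geq1$ to obtain
\begin{equation}\label{recP}
\hat\Pi_{n}\leq C\tau\hat\Pi_{n-1}+C\eps\hat E_{n-1}+C\mu^{-1/2}\sum_{i+j=n,\ 1\leq i\leq j}\big(\hat E_{i}+\hat E_{i+2}\big)\hat E_{j-1}.
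\end{equation}

No index on the right of (\ref{recE}) or (\ref{recP}) exceeds $n$. Consequently the sum $\Sigma(\tau)$ of all $\hat E_{n}$ and $\hat\Pi_{n}$ with $n\leq M$ satisfies
\[
\Sigma\leq C_{1}G+C_{1}(\tau+\eps)\Sigma+C_{1}\mu^{-1/2}\Sigma^{2},
\]
with $C_{1}\geq1$ independent of $M$. Also $\Sigma$ is a polynomial in $\tau$ with $\Sigma(0)\leq C_{1}G$. Let $\tau_{0}=1/(8C_{1})$ and require $9C_{1}^{2}\eps\leq1$. Because $\mu^{-1/2}G\leq\eps$, the value $\Sigma=3C_{1}G$ violates the inequality for every $\tau\leq\tau_{0}$. By continuity $\Sigma(\tau_{0})<3C_{1}G$ for all $M$, so $E_{n}\leq CG\,(n-1)!\,\tau_{0}^{1-n}$. One more use of $H^{2}\subset L^{\infty}$ gives
\[
|\nabla^{n+1}U|\leq CG\,(n+2)!\,\tau_{0}^{-n-2}\leq A^{n+1}n!\,G\qquad\mbox{throughout }Q_{6}.
\]
This proves the local criterion. Since the bound holds on a whole disc, $U$ is analytic in $x$ there, with radius at least $c\ell$ in the original variables.

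\step{Averaging.} Return to the original variables. Call $\av{\mathbf{1}_{S}}$ the \emph{density} of a set $S$ of points $(x,t)$. Fubini's theorem gives $\av{\{h\}_{\ell}}\leq\av{h}$ for $h\geq0$, and (\ref{bal}) gives $\av{\mathcal{D}}\leq C\Lambda^{2}$. By Chebyshev's inequality, (\ref{crit}) fails on a set of density at most $C\eps^{-2}\Lambda^{2}\ell^{2}$. Choosing $\ell=c/(K\Lambda)$, and applying Chebyshev's inequality to $\{|\nabla U|^{2}\}_{\ell}$ as well, we arrive at the main result.

\begin{theorem}\label{thm1}
There are constants $A$ and $C$, depending only on $\sigma$, such that for every solution of (\ref{mom})--(\ref{temp}) and every $\ell>0$,
\begin{equation}\label{main}
\mbox{density of the columns not resolved at scale }\ell\ \leq\ C\,\big(Nu\,Ra+Re^{2}+|f|\big)\,\ell^{2}.
\end{equation}
If $\av{|\nabla U|^{2}}>0$, then for each $K\geq1$ the bounds
\[
|\nabla^{n+1}U|\leq (CK)^{n+1}\,n!\,\Lambda^{n}\av{|\nabla U|^{2}}^{1/2},\qquad n=0,1,2,\dots,
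\]
hold simultaneously outside a set of density at most $K^{-2}$.
\end{theorem}

The estimate can be closed in terms of the control parameters by a standard boundary-layer argument \cite{Ho63,DC96}. The mean heat flux is the same at every height, so it may be averaged over $0<z<\delta$. There $|w(\Theta-1)|\leq z|w_{z}||\Theta_{z}|$ pointwise, and $w$ has zero horizontal mean. With (\ref{bal}) this gives $Nu\leq\delta^{-1}+\frac12\delta\,Ra^{1/2}Nu$. The choice $\delta=Ra^{-1/2}$ yields $Nu\leq2Ra^{1/2}$. Bounding $Re$ by Poincar\'e's inequality, we find
\begin{equation}\label{closed}
\Lambda\leq C(1+\Gamma)(Nu\,Ra)^{1/2}+|f|^{1/2}\leq C(1+\Gamma)Ra^{3/4}+|f|^{1/2}.
\end{equation}

\section{\large Steady rolls that attain the estimate}

Bifurcation of two-dimensional hydrostatic convection at the critical Rayleigh number is studied in \cite{JW25}, and nonhydrostatic rolls of high wavenumber were constructed asymptotically in \cite{BB94}. We use the usual reduction at a simple eigenvalue \cite{CR71}. The point that needs proof is that the branch has a length independent of the wavenumber.

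Let $f=0$, and let $k\geq6$ be a multiple of $2\pi/\Gamma$. Put $\xi=kx_{1}$, $\mu=k^{-2}$ and $\beta=Ra^{1/2}/k$, and now write $\nabla_{\mu}=(\partial_{\xi},\mu^{1/2}\partial_{z})$, $\Delta_{\mu}=\partial_{\xi}^{2}+\mu\partial_{z}^{2}$. Seek a steady solution
\[
v=(u,0),\quad w=k\omega,\quad \Theta=1-z+\sigma Ra^{-1/2}\vartheta,\quad P=\sigma^{-1}Ra\,(z-z^{2}/2)+kp,
\]
where $u,\omega,\vartheta,p$ depend on $(\xi,z)$. Then $\omega=-\int_{0}^{z}u_{\xi}\,dz'$, $p_{z}=\beta\vartheta$, and
\begin{equation}\label{roll}
\begin{aligned}
-\Delta_{\mu}u+p_{\xi}&=-\mu^{1/2}(uu_{\xi}+\omega u_{z}),\\
-\Delta_{\mu}\vartheta-\beta\omega&=-\sigma\mu^{1/2}(u\vartheta_{\xi}+\omega\vartheta_{z}).
\end{aligned}
\end{equation}
Work in the Hilbert space of pairs $Y=(u,\vartheta)$ of the form
\[
u=\sum_{j,m\geq1}u_{jm}\sin j\xi\,\cos m\pi z,\qquad \vartheta=\sum_{j\geq0,\,m\geq1}\vartheta_{jm}\cos j\xi\,\sin m\pi z .
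\]
The norm is $\|Y\|=\|\nabla_{\mu}Y\|_{H^{3}}$, taken on the torus with periods $2\pi$ and $2$. The right-hand sides of (\ref{roll}) have the same parities as $u$ and $\vartheta$. The vertical mean of the first is a sine series in $\xi$, and is balanced by the part of $p$ that is independent of $z$.

Inverting $-\Delta_{\mu}$ on the remaining modes turns (\ref{roll}) into
\begin{equation}\label{fix}
Y=\beta\mathcal{K}Y+\mathcal{B}(Y,Y).
\end{equation}
The operator $\mathcal{K}$ is self-adjoint. It vanishes on the modes with $j=0$, and otherwise acts by
\[
(u_{jm},\vartheta_{jm})\mapsto-\gamma_{jm}\,(\vartheta_{jm},u_{jm}),\qquad \gamma_{jm}=\frac{j}{m\pi\,(j^{2}+\mu m^{2}\pi^{2})}.
\]
Its largest eigenvalue $\gamma=\gamma_{11}$ is simple and lies in $[3/(4\pi),1/\pi]$. The corresponding unit eigenvector $Y_{0}$ is proportional to $(\sin\xi\cos\pi z,\,-\cos\xi\sin\pi z)$. All other eigenvalues are at most $1/(2\pi)\leq2\gamma/3$.

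The bilinear term satisfies $\|\mathcal{B}(Y,Y')\|\leq C\|Y\|\|Y'\|$ uniformly in $k$. Indeed $H^{3}$ is an algebra and $\|u\|_{H^{3}}+\|\omega\|_{H^{3}}\leq C\|Y\|$, so
\[
\|\mu^{1/2}(uY'_{\xi}+\omega Y'_{z})\|_{H^{3}}\leq C\|Y\|\|Y'\| .
\]
This settles the modes with $j\geq1$, on which $-\Delta_{\mu}\geq1$. The part with $j=0$ occurs only in the temperature equation, where it is $\sigma\mu^{1/2}\partial_{z}$ applied to the $\xi$-mean of $\omega\vartheta'$. The operator $\nabla_{\mu}\Delta_{\mu}^{-1}\mu^{1/2}\partial_{z}$ has norm at most one. Since $\omega$ has zero $\xi$-mean, only the modes of $\vartheta'$ with $j\geq1$ enter, and their $H^{3}$ norm is at most $\|Y'\|$. The bound follows.

Write $Y=\alpha(Y_{0}+Z)$ with $Z\perp Y_{0}$, and let $\mathcal{Q}$ be the projection orthogonal to $Y_{0}$. With $\mathcal{B}_{Z}=\mathcal{B}(Y_{0}+Z,Y_{0}+Z)$, equation (\ref{fix}) becomes
\[
\beta=\gamma^{-1}\big(1-\alpha\,(Y_{0},\mathcal{B}_{Z})\big),\qquad Z=\alpha\,(1-\beta\mathcal{K})^{-1}\mathcal{Q}\,\mathcal{B}_{Z}.
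\]
If $|\beta\gamma-1|\leq1/4$, then $1-\beta\mathcal{K}\geq1/6$ on the range of $\mathcal{Q}$. For $0<\alpha\leq c$, the right-hand sides therefore define a contraction of the set $|\beta\gamma-1|\leq1/4$, $\|Z\|\leq1$. Its fixed point has $\|Z\|+|\beta\gamma-1|\leq C\alpha$. The resulting solution is smooth by elliptic regularity, and $0\leq\Theta\leq1$ by the maximum principle.

The column norm $|\partial_{\xi}^{2}Y_{0}|$ is a constant, bounded below independently of $k$, and $\|Z_{\xi}\|_{C^{1}}\leq C\|Z\|$. Fix $\alpha$ small, depending only on $\sigma$. Then at every point
\[
|\nabla U|\leq C\alpha k,\qquad |\nabla^{2}U|\geq c\alpha k^{2}.
\]
Moreover $Re\leq C\alpha$, and $\av{|\nabla_{3}v|^{2}}=k^{2}\av{|\nabla_{\mu}u|^{2}}$ is comparable to $\alpha^{2}k^{2}$. By (\ref{bal}), $Nu-1$ is comparable to $\alpha^{2}$. We have proved the following.

\begin{theorem}\label{thm2}
Let $f=0$. For every multiple $k\geq6$ of $2\pi/\Gamma$, there are a Rayleigh number and a steady solution of (\ref{mom})--(\ref{temp}), of period $2\pi/k$ in $x_{1}$, such that
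\[
ck^{2}\leq Ra\leq Ck^{2},\qquad 1+c\leq Nu\leq C,\qquad Re\leq C,
\]
and $|\nabla^{2}U|\geq ck\,\sup|\nabla U|>0$ at every point. The constants depend only on $\sigma$.
\end{theorem}

For these rolls $\Lambda$ is comparable to $k$. Taking $n=1$ in (\ref{res}) shows that, for any choice of $A$, \emph{no} column is resolved at any scale $\ell>A^{2}/(ck)$. Hence $\Lambda$ in Theorem \ref{thm1} cannot be replaced by any quantity that is $o((Nu\,Ra)^{1/2})$ along this family. The right-hand side of (\ref{GH}) is only of order $k^{1/2}$. That inequality is correct as a bound on the enstrophy, but it does not bound the wavenumbers present in a solution.

\section{\large Conclusion}

For fixed aspect ratio and Prandtl number, and $|f|\leq Nu\,Ra$, Theorems \ref{thm1} and \ref{thm2} with (\ref{closed}) replace the quarter-power estimate by the sharp law
\[
H/\lambda\sim(Nu\,Ra)^{1/2}
\]
for the horizontal resolution length $\lambda$. In the variables of \cite{GH13} the corresponding power is $(Nu\,Ra\,Re)^{1/2}$.

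The change is large at geophysical parameter values. Take $H\approx10^{3.5}$\,m and $Ra\approx10^{20.5}$, for which \cite{GH13} found horizontal scales of a few millimeters. A nonrotating layer heated from below with these values supports the rolls of Theorem \ref{thm2}. Their wavelength is about $2\pi^{2}H\,Ra^{-1/2}$, or a few \emph{micrometers}. Such rolls lie far outside the physical validity of hydrostatic balance, yet they solve the HPE exactly.

It was suggested in \cite{GH13} that a grid Reynolds number of order one may suffice for resolution when $Ra\sim Re^{2}$. Criterion (\ref{crit}) says what else should be checked. In dimensional terms, its velocity part requires both $\ell|v|/\nu$ and $\ell H|\nabla_{3}v|/\nu$ to be small in the local mean. The second is a grid Reynolds number based on $H|\nabla_{3}v|$, which bounds the vertical velocity and the velocity difference across the depth. The first alone is not enough, since for the rolls it is small at every $\ell\ll H$.

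Some questions remain open. Theorem \ref{thm1} controls the size of the unresolved set but does not show that it is empty, and a power-law bound valid at every point and time is not obtained. The rolls have bounded $Nu$, so they establish the optimal power of the product $Nu\,Ra$, but not that the factor $Nu^{1/2}$ is needed when $Nu$ is large. Their stability has not been examined.

\end{document}
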